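# The Hasse principle for cubic 4-folds that contain an elliptic scroll

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A smooth cubic hypersurface of dimension at least 3 over a number field $K$ is expected to satisfy the Hasse principle and weak approximation. The circle method gives the Hasse principle from dimension 8 onwards [BV], and from dimension 7 when $K=\mathbb Q$ [Ho]. In lower dimensions there are results for diagonal equations, tied to the finiteness of Tate–Shafarevich groups ([SD]; see also [CT–Sk]), and results for almost all equations [BLS], [BZ]. Geometric arguments have mostly relied on singular points: three conjugate ones in [CT–Sal], and nine on a threefold in [SB].

We treat here a family of *smooth* cubic 4-folds that has codimension one in moduli. A **sextic scroll** is a surface in $\mathbb P^5$ that is obtained over $\overline K$ as follows. Take two disjoint planes, a smooth cubic curve in each, and an isomorphism between the curves, and join corresponding points by lines. Our main result (Theorem 4.2) is this.

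> *A smooth cubic 4-fold over a number field $K$ that contains a sextic scroll defined over $K$ satisfies the Hasse principle and weak approximation.*

For example, let $Q_1,Q_2,Q_3$ be bilinear forms in $x,y\in K^3$, and write the column of these forms as $A(x)y=B(y)x$. Suppose that $\det A$ and $\det B$ are non-singular. Then the theorem covers every non-singular form

$$a\det A(x)+b\det B(y)+\ell_1Q_1+\ell_2Q_2+\ell_3Q_3, \tag{1}$$

where $a,b\in K$ and the $\ell_i$ are linear forms in all six variables. These cubics have 19 moduli, out of 20. They need not have rational points (Proposition 5.2).

The result is unconditional, but it falls well short of the conjecture. It says nothing about smooth threefolds or about a general 4-fold, and a scroll that exists only over $\overline K$ is not enough.

The proof uses a fibration by sextic del Pezzo surfaces. Addington, Hassett, Tschinkel and Várilly-Alvarado [AHTV] discovered this fibration and described its degenerate fibres for a generic complex member of the family. Berg and Várilly-Alvarado [BVA] used it to construct K3 surfaces that violate the Hasse principle. We show that its fibres are geometrically integral in codimension one without any genericity assumption. The cubics for which the construction breaks down contain one, two or three disjoint planes, and we deal with them separately. The arithmetic step is the standard fibration method [Sk].

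## 2. Sextic scrolls

In this section and the next, $K$ is any field of characteristic zero.

Let $T$ be a sextic scroll defined over $K$. Over $\overline K$, choose coordinates $(x,y)$ in which the two planes are $\Pi_1=(y=0)$ and $\Pi_2=(x=0)$. Write $C_i\subset\Pi_i$ for the cubic curves and $\varphi:C_1\to C_2$ for the isomorphism. Let $Z$ be the scheme-theoretic intersection of the quadrics through $T$; it is defined over $K$. We call $T$ *linear* if $\varphi$ is induced by a projectivity $\Pi_1\to\Pi_2$.

**Lemma 2.1.** *Suppose that $T$ is not linear. Over $\overline K$ there is a column $Q=A(x)y=B(y)x$ of three bilinear forms with the following properties.*

1. *$f=\det A$ and $g=\det B$ are equations of $C_1$ and $C_2$.*
2. *$T$ is a smooth ruled surface of degree 6. The $Q_i$ span the space of quadrics through $T$, and $Z=T\cup\Pi_1\cup\Pi_2$.*
3. *Every cubic $X$ through $T$ has an equation of the form (1). If $ab\neq0$, then $X\cap Z=T$ as schemes.*

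*Proof.* Identify the two curves by $\varphi$, and let $L_1,L_2$ be their hyperplane bundles. These are not isomorphic, so $H^0(L_2\otimes L_1^{-1})=0$. By [Be, §3], the sheaf $L_2$ on $\Pi_1$ therefore has a resolution

$$0\to\mathcal O(-1)^3\to H^0(L_2)\otimes\mathcal O\to L_2\to0,$$

whose determinant defines $C_1$. Twisting by $\mathcal O(1)$ shows that the three relations are a basis $Q_1,Q_2,Q_3$ of the kernel of

$$H^0(L_1)\otimes H^0(L_2)\to H^0(L_1\otimes L_2).$$

The same argument applies with the planes exchanged. This proves part 1.

Since $C_1$ is smooth, $A(x)$ has rank exactly 2 at every $x\in C_1$, and its kernel is $\varphi(x)$. So, on the open set $x\ne0$, the scheme $Q=f=0$ is the total space of a line bundle over $C_1$. It is smooth and equals $T\setminus\Pi_2$. Likewise $Q=g=0$ defines $T\setminus\Pi_1$ on the open set $y\neq0$. Hence $T$ is smooth, and is a $\mathbb P^1$-bundle over $C_1$ with disjoint sections $C_1$ and $C_2$.

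We also have the identities

$$\operatorname{adj}A(x)\cdot Q=f(x)\,y,\qquad \operatorname{adj}B(y)\cdot Q=g(y)\,x. \tag{2}$$

They show that the scheme $Z'=(Q=0)$ coincides with $T$ away from the two planes. At a general point of $\Pi_1$ the matrix $A$ is invertible, so $Z'$ coincides there with $\Pi_1$. The same holds for $\Pi_2$.

Thus $Z'$ is a generically reduced complete intersection. It is therefore reduced, it equals $T\cup\Pi_1\cup\Pi_2$, and its homogeneous ideal is generated by the $Q_i$. In particular $\deg T=8-2=6$. A quadric through $T$ contains each $C_i$, hence each $\Pi_i$, hence $Z'$. So $Z=Z'$, which proves part 2.

A cubic form $F$ that vanishes on $T$ restricts to $af$ on $\Pi_1$ and to $bg$ on $\Pi_2$, for some constants $a,b$. Then $F-af-bg$ vanishes on $Z$, so $F$ has the form (1). Suppose that $ab\ne0$. Where $x\neq0$, (2) shows that $g$ lies in the ideal of the $Q_i$. So $X\cap Z$ is given there by $Q=f=0$, and equals $T$. The open set $y\ne0$ is treated in the same way. ∎

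**Lemma 2.2.** *Let $X$ be a smooth cubic 4-fold over $K$ that contains $T$. Then one of the following holds.*

1. *$T$ is not linear and $X\cap Z=T$ as schemes.*
2. *$X$ contains a Galois-stable set of one, two or three pairwise disjoint planes.*

*Proof.* Suppose that $T$ is not linear. If $ab\ne0$ we are in case 1. Otherwise those $\Pi_i$ that lie in $X$ form a non-empty Galois-stable set.

Suppose that $T$ is linear. Then $T=C_1\times\mathbb P^1$ lies in a Segre threefold $\mathbb P^2\times\mathbb P^1$. A quadric through $T$ contains this threefold, so the threefold is $Z$. On $Z$ the equation of $X$ is a product $f(u)c(m)$, where $f$ defines $C_1$ and $c$ is a binary cubic.

By the Lefschetz theorem, every divisor of degree 3 on $X$ is a hyperplane section. So $Z\not\subset X$, and $c\ne0$. The planes of $Z$ that lie in $X$ correspond to the roots of $c$, and we are in case 2. ∎

## 3. Geometry

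Let $X$ be a smooth cubic 4-fold over $K$, with hyperplane class $h$. For a smooth surface $R\subset X$, the normal bundle sequence gives

$$R^2=6h^2\cdot R+3h\cdot K_R+K_R^2-c_2(R). \tag{3}$$

So a plane $P\subset X$ has $P^2=3$. We shall also use the well-known fact that $X$ contains only finitely many planes.

**Definition.** A *good fibration* on $X$ is a morphism $\pi:Y\to\mathbb P^2_K$, where $Y$ is an integral projective variety that is $K$-birational to $X$, such that

* all but finitely many geometric fibres of $\pi$ are integral surfaces;
* the generic fibre is smooth;
* every smooth fibre over a $K$-point is $K$-birational to a smooth quadric surface or to a smooth del Pezzo surface of degree 6.

We begin with case 1 of Lemma 2.2. Let $r:Y\to X$ be the blow-up of $T$, with exceptional divisor $E$. Put $H=r^*h$ and $L=2H-E$. The net of quadrics through $T$ is defined over $K$ and cuts out $T$ on $X$. So it defines a $K$-morphism

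$$\pi:Y\to\mathbb P^2_K,\qquad \pi^*\mathcal O(1)=L.$$

Moreover,

$$\operatorname{Pic}(Y_{\overline K})=\mathbb ZH\oplus\mathbb ZL,\qquad K_Y=-H-L. \tag{4}$$

Put $S=r_*(L^2)=4h^2-[T]$.

**Lemma 3.1.** *We have $h^2\cdot S=6$ and $S^2=18$. If $R\subset Y_{\overline K}$ is an integral surface and $m\,r_*[R]$ is numerically equivalent to $S$, where $m$ is a positive integer, then $m=1$.*

*Proof.* The ruled surface $T$ has $K_T=-C_1-C_2$ and $K_T^2=c_2(T)=0$. So $T^2=36-18=18$, by (3). Hence $h^2\cdot S=12-6=6$ and $S^2=48-48+18=18$.

It follows that $m^2$ divides 18, so $m$ is 1 or 3. If $m=3$, then $r_*[R]$ has degree 2 and self-intersection 2. But this cycle is either twice a plane or an integral quadric surface. Twice a plane has self-intersection 12. A quadric surface is residual to a plane $P$ in a linear section of $X$, so its self-intersection is $(h^2-P)^2=3-2+3=4$. Both are impossible. ∎

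**Proposition 3.2.** *The morphism $\pi$ is a good fibration.*

*Proof.* We may work over $\overline K$. Since $H^2L^2=6$, the map $\pi$ is surjective. Its generic fibre is smooth because $Y$ is smooth.

*Step 1.* Let $\Gamma$ be either $\mathbb P^2$ or an integral plane curve, and suppose that $D=\pi^{-1}(\Gamma)$ is an integral scheme. We claim that the fibre over a general point of $\Gamma$ is integral.

This fibre has pure dimension 2, and it is reduced because the characteristic is zero. It is the intersection of two members of $|L|$, so its class is $L^2$.

Let $\Gamma'$ be the normalization of $\Gamma$ in the function field of $D$, and let $m$ be the degree of $\Gamma'\to\Gamma$. The normalization of $D$ maps to $\Gamma'$ with integral general fibre. The general fibre of $D\to\Gamma$ is the sum of the images of $m$ of these fibres. Since $\Gamma'$ is irreducible, these $m$ surfaces are algebraically equivalent in $Y$. Lemma 3.1 now gives $m=1$.

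Taking $\Gamma=\mathbb P^2$, we conclude that $\pi_*\mathcal O_Y=\mathcal O_{\mathbb P^2}$.

*Step 2.* We show that $\pi^{-1}(\Gamma)$ is integral for every integral plane curve $\Gamma$. Let $D$ be a prime component of the divisor $\pi^*\Gamma$, and use (4) to write $D\sim pH+qL$. Since $D$ misses a general fibre,

$$0=D\cdot H\cdot L^2=6p.$$

So $D\in|qL|$. Because $\pi_*\mathcal O_Y=\mathcal O_{\mathbb P^2}$, the divisor $D$ is the pull-back of an effective divisor on $\mathbb P^2$. That divisor is supported on $\Gamma$, so $D=j\,\pi^*\Gamma$ for some $j\geq1$. As $D$ is prime, $D=\pi^*\Gamma$.

*Step 3.* The points of $\mathbb P^2$ over which the fibre is a geometrically integral surface form a constructible set. By Steps 1 and 2, it contains the generic point of the plane and the generic point of every curve. Its complement is therefore finite.

By (4), an ample class on $Y$ restricts on each fibre to a multiple of the nef class $H$. So $H$ is ample on every fibre. A smooth fibre $Y_w$ is connected, and (4) gives $-K_{Y_w}=H|_{Y_w}$. Since $H^2L^2=6$, it is a del Pezzo surface of degree 6. ∎

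We turn to case 2 of Lemma 2.2. The next statement is classical.

**Lemma 3.3.** *If $X$ contains a plane defined over $K$, then it has a good fibration. If it contains a Galois-stable pair of disjoint planes, then it is $K$-rational.*

*Proof.* Projection from a plane $P\subset X$ makes $\operatorname{Bl}_PX$ a quadric surface bundle over $\mathbb P^2_K$, with smooth generic fibre. Write the equation of $X$ as $\sum z_iq_i$, where $P=(z_1=z_2=z_3=0)$. Since $X$ is smooth, the three conics $q_i|_P$ have no common zero, so they are linearly independent. Hence no fibre contains $P$.

A fibre that is not geometrically integral therefore contains some other plane of $X$. There are finitely many of these, and each lies in at most one fibre.

For two disjoint planes, take the line that joins a point of one to a point of the other, and its third intersection with $X$. This makes $X$ birational to $\mathbb P^2\times\mathbb P^2$ or to a quadratic Weil restriction of $\mathbb P^2$. ∎

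**Proposition 3.4.** *If $X$ contains a Galois-stable set of three pairwise disjoint planes, then it has a good fibration.*

*Proof.* By Lemma 3.3 we may assume that $X$ contains no plane defined over $K$. Then one of the three planes is defined over a cubic field extension $K_1/K$. It corresponds to a 3-dimensional subspace $N\subset K_1^6$.

Let $U$ be the kernel of the trace $N\to K^6$. Over $\overline K$ this map is the sum $N_1\oplus N_2\oplus N_3\to\overline K^6$, where any two of the $N_i$ are complementary. So the trace is surjective, and $U\otimes\overline K$ projects isomorphically to each $N_i$. It follows that $\dim_KU=3$ and $N=U\otimes_KK_1$. Therefore

$$K^6=U\otimes_K M,\qquad M=K_1/K,\qquad \dim_K M=2.$$

The three planes are $\mathbb P(U\otimes m_i)$, for distinct geometric points $m_1,m_2,m_3$ of $\mathbb P(M)$.

Let $Y$ be the scheme of pairs $(U',p)$, where $U'\subset U$ is 2-dimensional and $p$ lies on

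$$X_{U'}=X\cap\mathbb P(U'\otimes M).$$

This is a hypersurface in a $\mathbb P^3$-bundle over $\operatorname{Gr}(2,U)\cong\mathbb P^2_K$. Its fibres are cubic surfaces, because $X$ contains no 3-plane.

Two distinct spaces $\mathbb P(U'\otimes M)$ meet in a line, so each plane of $X$ lies in at most one fibre. Thus all but finitely many fibres are geometrically integral, and $Y$ is integral. The map $Y\to X$ is an isomorphism outside the Segre threefold $Z=\mathbb P(U)\times\mathbb P(M)$.

A smooth fibre over a $K$-point contains the three disjoint lines $\mathbb P(U'\otimes m_i)$. Contracting them over $K$ gives a del Pezzo surface of degree 6. It remains to prove that the generic fibre is smooth. By generic smoothness, it is enough to look at its points on $Z$.

On $Z$ the equation of $X$ is $f(u)c(m)$, where $c$ vanishes at the $m_i$ and $f$ is a ternary cubic over $K$. As in Lemma 2.2, $f\neq0$. If $f$ had a repeated linear factor, that factor would be defined over $K$. Then $X$ would contain a quadric surface over $K$, and so a residual plane over $K$. Hence $f$ is reduced.

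For general $U'$, the curve $X_{U'}\cap Z$ therefore consists of three lines from each ruling of the quadric $\mathbb P(U')\times\mathbb P(M)$. A singular point of $X_{U'}$ on this quadric must be one of the crossing points $u\otimes m_i$, where $f(u)=0$.

At such a point $X_{U'}$ is singular only if the tangent hyperplane of $X$ contains $\mathbb P(U'\otimes M)$. For a given point this happens for at most one $U'$, since two such spaces span $\mathbb P^5$. The points $u\otimes m_i$ move in a curve, whereas $U'$ moves in a plane. So the general $X_{U'}$ is smooth. ∎

## 4. The Hasse principle and weak approximation

Now let $K$ be a number field. Smooth quadric surfaces and smooth del Pezzo surfaces of degree 6 satisfy the Hasse principle, and they are $K$-rational when they have a $K$-point. For quadrics this is classical; for del Pezzo surfaces see [Ma, §§29–30]. Both the Hasse principle and weak approximation are birational invariants of smooth projective varieties. So both hold for the smooth fibres of a good fibration.

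The next proposition is a case of the fibration method of [Sk]. We include the short proof.

**Proposition 4.1.** *If $X$ has a good fibration, then $X(K)$ is dense in $X(\mathbb A_K)$.*

*Proof.* We may assume that $X(\mathbb A_K)\neq\emptyset$. Let $\pi:Y\to\mathbb P^2$ be the fibration. Since $Y$ is integral, $\pi$ is flat over every point of codimension at most one. So there is a finite $K$-subscheme $\Sigma\subset\mathbb P^2$ outside which $\pi$ is flat with geometrically integral fibres. Choose a dense open $V\subset\mathbb P^2\setminus\Sigma$ over which $\pi$ is smooth, and a dense open $Y_0\subset\pi^{-1}(V)$ that is identified with an open subset of $X$.

Let $\mathcal S$ be a finite set of places, and let $P_v\in X(K_v)$, for $v\in\mathcal S$, be the points to be approximated. We may enlarge $\mathcal S$, choosing the new $P_v$ arbitrarily. By spreading out and the Lang–Weil estimate, we may therefore assume the following.

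* $\mathcal S$ contains the infinite places.
* $\pi$ has a projective model over $\mathbb P^2_{\mathcal O_{\mathcal S}}$ that is flat, with geometrically integral fibres, outside the closure $\overline\Sigma$ of $\Sigma$.
* For $v\notin\mathcal S$, the residue field $\mathbb F_v$ has at least $\deg\Sigma$ elements, and every fibre over a point of $\mathbb P^2(\mathbb F_v)\setminus\overline\Sigma$ has a smooth $\mathbb F_v$-point.

By Hensel's lemma, $Y_w(K_v)\ne\emptyset$ whenever $v\notin\mathcal S$ and the reduction of $w\in\mathbb P^2(K_v)$ lies outside $\overline\Sigma$.

Since $X$ is smooth, we can move each $P_v$ slightly so that it lies in $Y_0(K_v)$. By the implicit function theorem, there is a neighbourhood $\Omega_v\subset V(K_v)$ of $\pi(P_v)$ such that every fibre over $\Omega_v$ has a $K_v$-point in any previously prescribed neighbourhood of $P_v$.

Choose $w_0\in\mathbb P^2(K)$ lying in every $\Omega_v$, and a $K$-line $\ell$ through $w_0$ that misses $\Sigma$. The reduction of $\ell$ meets $\overline\Sigma$ only at a finite set $\mathcal S'$ of places outside $\mathcal S$. For $v\in\mathcal S'$ the reduced line has more than $\deg\Sigma$ rational points. So the points of $\ell(K_v)$ whose reduction avoids $\overline\Sigma$ form a non-empty open set $\Omega_v$.

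By weak approximation on $\ell$, there is $w\in\ell(K)$ that lies in $\Omega_v$ for all $v\in\mathcal S\cup\mathcal S'$. The fibre $Y_w$ is smooth and has points everywhere locally, including points near the $P_v$. It therefore has a $K$-point near all the $P_v$. ∎

**Theorem 4.2.** *Let $X$ be a smooth cubic 4-fold over a number field $K$. Suppose that $X$ contains either a sextic scroll defined over $K$, or a Galois-stable set of three pairwise disjoint planes. Then $X$ satisfies the Hasse principle and weak approximation.*

*Proof.* By Lemma 2.2, Proposition 3.2, Lemma 3.3 and Proposition 3.4, either $X$ is $K$-rational or it has a good fibration. In the second case apply Proposition 4.1. ∎

**Corollary 4.3.** *The Hasse principle holds for $X$ if the scroll, or the set of three planes, is defined over a tower of quadratic extensions of $K$.*

*Proof.* Apply the theorem over the top field. A cubic hypersurface with a point over a quadratic extension has a point over the base field, on the line that joins this point to its conjugate. Now descend the tower. ∎

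## 5. Examples and local obstructions

By [AHTV, Theorem 2], a generic member of Hassett's divisor $\mathcal C_{18}$ contains a non-linear sextic scroll, and so has an equation of the form (1). The coefficients in (1) range over an open subset of an affine space. So, for every number field $K$, the cubics covered by Theorem 4.2 are Zariski dense in this 19-dimensional variety.

Here is a case in which the hypothesis is easy to see.

**Corollary 5.1.** *Let $f$ and $g$ be non-singular ternary cubic forms over $K$. Suppose that the curves $f=0$ and $g=0$ are isomorphic over $K$, not necessarily by a linear map. Then, for every $t\in K^*$, the 4-fold*

$$f(x_1,x_2,x_3)=t\,g(y_1,y_2,y_3)$$

*satisfies the Hasse principle and weak approximation.*

*Proof.* The 4-fold is smooth. It contains every line that joins a point of one curve to a point of the other, and so contains the scroll defined by the isomorphism. ∎

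Finally, local solubility is a real restriction in this family. An example over $\mathbb Q_3$ appears in [BVA], and one can be made at any finite place.

**Proposition 5.2.** *For every finite place $v$ of $K$ there is a smooth cubic 4-fold over $K$ that contains a sextic scroll defined over $K$ but has no $K_v$-point.*

*Proof.* Let $\varpi\in K$ be a uniformizer at $v$. Identify $\mathbb F_v^3$ with the cubic extension of $\mathbb F_v$. Choose bilinear forms $Q_1,Q_2,Q_3$ over $K$, integral at $v$, whose reductions give the multiplication in that field. We can also arrange that $f=\det A$ and $g=\det B$ are non-singular, since this is a non-empty Zariski open condition. The map $x\mapsto\ker A(x)$ is then a $K$-isomorphism between the two curves, so $f(x)=\varpi g(y)$ is as in Corollary 5.1.

The reductions of $f$ and $g$ are the norm form of the cubic extension. So, for non-zero $x,y\in K_v^3$, the values $f(x)$ and $g(y)$ are non-zero and have valuation divisible by 3. The equation $f(x)=\varpi g(y)$ therefore has only the zero solution over $K_v$. ∎
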